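\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Signs and initial terms of polynomials in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_1,\dots,g_s$ be polynomials in three variables, and take two arcs through a point that lie in different connected components of the complement of their zero sets. We show that the arcs are distinguished by the initial term of a polynomial whose order of vanishing is at most the largest order of the $g_i$. There is no restriction on the singularities of the $g_i$ or of the arcs. As a consequence, the local Pierce--Birkhoff conjecture holds in three variables for all pairs of orderings with the same initial terms below their separating ideal. We also show that a nonnegative polynomial $f$ has a positive initial coefficient on every complex arc that appears real to the polynomials of order at most that of $f$. The proof uses residue duality on a degenerating curve together with the linear form of Kneser's addition theorem.
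\end{abstract}

\maketitle

\section{Introduction}

A basic quantitative problem in real algebraic geometry is to bound the auxiliary polynomials needed to explain the signs of given ones. In Hilbert's 17th problem the auxiliary polynomials are multipliers. Blekherman, Gouveia and Pfeiffer \cite{BGP} showed by dimension counting and Cayley--Bacharach duality that half of the interpolation degree suffices for quadrics on the hypercube. They also showed that nonnegative quartics can need multipliers whose degree grows with the number of variables.

The same question is central to the Pierce--Birkhoff conjecture, which states that a continuous piecewise polynomial function on $\RR^n$ is a maximum of minima of finitely many polynomials. Here degree is replaced by order of vanishing, and no loss is allowed: the auxiliary polynomials may not vanish to higher order than the given ones. The conjecture is true for $n\le 2$ by Mah\'e \cite{Mahe}, and false in general by Lai, Lim and Ren \cite{LLR}. To our knowledge the case $n=3$ is open.

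We prove a bound with no loss in three variables. It falls short of the full conjecture for $n=3$, because it distinguishes arcs by initial terms rather than by signs. It also leaves open the main question raised by \cite{BGP}, which is how fast the degree of multipliers grows with the number of variables.

\subsection{Background, Discussion and Main Results.}
An \emph{arc} is a triple of power series in $t$ with no constant terms. The \emph{order} of a polynomial $g$ on an arc $\alpha$ is the order in $t$ of $g(\alpha)$. For an integer $\lambda\ge0$, two arcs $\alpha,\beta$ \emph{agree up to order $\lambda$} if
$$\ord\big(g(\alpha)-g(\beta)\big)>\min\big(\ord g(\alpha),\lambda\big)\quad\text{for every polynomial } g.$$
This says that polynomials of order at most $\lambda$ have the same initial terms on the two arcs. It is much weaker than $\alpha\equiv\beta \bmod t^{\lambda+1}$.

\begin{theorem}\label{Theorem:Main}
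Let $\alpha,\beta$ be convergent real arcs in $\RR^3$ that agree up to order $\lambda$, and let $g_1,\dots,g_s$ be real polynomials of order at most $\lambda$ on $\alpha$. For small $t>0$, the points $\alpha(t)$ and $\beta(t)$ lie in the same connected component of $\{g_1\cdots g_s\ne0\}$.
\end{theorem}

For points $\alpha,\beta$ of the real spectrum of $\RR[x_1,\dots,x_n]$, the \emph{separating ideal} $\langle\alpha,\beta\rangle$ is generated by the polynomials $g$ with $g(\alpha)\ge0\ge g(\beta)$. Madden \cite{Madden} showed that the Pierce--Birkhoff conjecture is equivalent to a local statement: the polynomials representing a piecewise polynomial function at $\alpha$ and at $\beta$ are congruent modulo $\langle\alpha,\beta\rangle$. This follows from the \emph{connectedness conjecture} of Lucas, Madden, Schaub and Spivakovsky \cite{LMSS}, which asks that $\alpha$ and $\beta$ lie in one connected component of $\{g_1\cdots g_s\neq0\}$ whenever $g_1,\dots,g_s\notin\langle\alpha,\beta\rangle$.

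The closest earlier work is by Lucas, Schaub and Spivakovsky \cite{LSS}. They prove both statements when $\langle\alpha,\beta\rangle$ has height at most two. In three variables they also treat pairs of complexity one, where only the coordinates and one generation of binomials occur as approximate roots. Our result has no bound on complexity, and makes a different assumption instead.

\begin{theorem}\label{Theorem:PB}
Let $\alpha,\beta$ be points of the real spectrum of $\RR[x,y,z]$. Suppose that every quotient of two products of polynomials outside $\langle\alpha,\beta\rangle$ has the same standard part in $\RR\cup\{\pm\infty\}$ at $\alpha$ and at $\beta$. Then the connectedness conjecture and the local Pierce--Birkhoff conjecture hold for $\alpha,\beta$.
\end{theorem}

The second application concerns nonnegativity. It says that in three variables a complex arc cannot imitate a real arc on which a nonnegative polynomial is negative.

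\begin{theorem}\label{Theorem:Sign}
Let $f$ be nonnegative on $\RR^3$, and let $\gamma$ be a complex arc on which $f$ has finite order $\lambda$. Suppose that every real polynomial of order at most $\lambda$ on $\gamma$ has a real initial coefficient. Then the initial coefficient of $f(\gamma)$ is positive.
\end{theorem}

All three results come from Theorem \ref{Theorem:Linear}, which says that the first polynomial to detect a new direction on a bidisc is linear in that direction. In two variables the corresponding fact belongs to the theory of key polynomials \cite{MacLane} and follows by differentiation. In three variables the natural substitute for the derivative is a Jacobian, whose order can be nearly twice too large. Residue duality gains a factor of two, as it does in \cite{BGP}. However, it only controls values on a finite set, and these can be hidden below the initial terms on the bidisc. We therefore apply duality to the initial terms themselves. A counterexample gives an equality of the kind that occurs in Clifford's theorem. We carry this equality outward along a degenerating curve until it reaches the boundary, where it fails.

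\section{Upper Bound on Initial Forms}

Fix $N\ge1$ and regard $\mathcal O=\CC[x,y,z]$ as a subring of $\CC[[t]][y,z]$ by putting $x=t^N$. A \emph{tube} is a substitution
$$y=y_0+y_1u,\qquad z=\varphi(u)+t^bw,$$
with $y_0,y_1\in t\CC[[t]]$, $y_1\neq0$, $\varphi\in t\CC[[t]][u]$ and $b\ge1$. We also use this word for the bidisc $|u|,|w|\le1$, where the absolute value is $t$-adic. For $g\ne0$ write
$$g=t^{v(g)}\big(\init(g)+O(t)\big),\qquad 0\ne\init(g)\in\CC[u,w].$$

\begin{theorem}\label{Theorem:Linear}
Fix a tube and integers $\lambda,d\ge1$. Suppose that:
\begin{enumerate}
\item[(a)] all $g\in\mathcal O$ with $v(g)<\lambda$ have $\init(g)\in\CC[w]$, and one of these initial forms is not constant;
\item[(b)] there exist $g\in\mathcal O$ with $v(g)=\lambda$, and all of them have $\init(g)\in\CC u^d$.
\end{enumerate}
Then $d=1$.
\end{theorem}

For the rest of this section we assume that $d\ge2$.

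\subsection{A general curve}
Let $\fa=\{g\in\mathcal O: v(g)\ge\lambda\}$. Choose $k_1=1,k_2,\dots,k_n\in\mathcal O$ whose classes form a basis of $(\operatorname{gr}_v\mathcal O)/(x)$ in degrees below $\lambda$. They give a basis of $\mathcal O/(\fa+(x))$. Put $e_i=t^{\lambda-v(k_i)}k_i$ for $i\le n$. Continue the list $e_i$ with generators of $\fa$ and their products with $y$ and with $z$.

Let $\sigma(t)=\zeta t$, where $\zeta$ is a primitive $N$-th root of unity. The powers of $\sigma$ carry our tube to its \emph{conjugates}. On the $l$-th conjugate, $e_i$ has initial form $\zeta^{l(\lambda-v(k_i))}\init(k_i)$ for $i\le n$. These $n$ tuples of initial forms are linearly independent. Indeed, a relation splits according to $v(k_i) \bmod N$, and multiplying by powers of $x$ then gives a relation in $(\operatorname{gr}_v\mathcal O)/(x)$.

Let $a_i,b_i$ be indeterminates, let $\Bbbk$ be an algebraic closure of $\CC(a_i,b_i)$, and put
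$$g=\sum a_ie_i,\qquad h=\sum b_ie_i,\qquad \kappa=\frac{dy}{h_z}=-\frac{dz}{h_y},\qquad \eta=g\kappa.$$
Each $e_i$ is an eigenvector of $\sigma$, so we can extend $\sigma$ to $\Bbbk$ in such a way that it fixes $g$ and $h$. Let $Z$ be the affinoid curve $\{h=0,\ |y|,|z|\le1\}$ over $\Bbbk((t))$. By Bertini's theorem $Z$ is smooth, and $h\bmod t$ defines an integral curve that is smooth away from the origin.

Take an equivariant log resolution of the product of the ideals $(t)$, $(t,y,z)$ and $(e_i)$ of $\CC[t,y,z]$. The strict transforms of $h=0$ and $g=0$ are smooth and form a normal crossings divisor with $t=0$. Normalized base change and toric resolution of the first one give a semistable formal model $\cZ$ of $Z$. Let $\Gamma$ be its skeleton, on which $\sigma$ acts. One vertex $\partial$ corresponds to the normalization of the affine curve $h\bmod t$. Every other vertex or rational point $\xi$ has a complete residue curve $C_\xi$. We extend the ground field by roots of $t$ and subdivide edges as needed, but \emph{vertex} and \emph{edge} will refer to the original graph.

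The zeros of $\eta$ are simple and lie over vertices, and $|g|=\max|e_i|$ on $\Gamma$. We normalize absolute values of differential forms so that generators of the dualizing sheaf of $\cZ$ have absolute value one. Then $|\eta|(\partial)=1$, and
\begin{equation}\label{EQN eta}
|\eta|<\max(|dy|,|dz|)<1\quad\text{on } \Gamma\setminus\{\partial\}.
\end{equation}
To see this, work on the resolution near the center of a point of $\Gamma\setminus\{\partial\}$. Write $h=e\tilde h$, where $e$ generates $(e_i)$. By transversality there is a vector field $D$ tangent to the components of $t=0$ with $Dt=0$ and $D\tilde h=1$. On $Z$ we get $e=h_yDy+h_zDz$. Both $Dy$ and $Dz$ vanish on the exceptional divisor, so $|g|<\max(|h_y|,|h_z|)$. This is the first inequality. The second follows from $|dy|\le|y|$ and $|dz|\le|z|$.

We use the slope formula for functions and forms, together with the following standard facts; see \cite{BPR,Coleman,KRZ}.

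\emph{Maximum principle.} If the reductions of a function at a common scale are regular on $C_\xi$ for all $\xi$ in a connected subset of $\Gamma\setminus\{\partial\}$, then they are all the same constant. Thus if $\psi$ is holomorphic over an open set $U\subset\Gamma$ and $|\psi|\le c$ on the frontier of $U$ and at $\partial$, then $|\psi|\le c$ on $U$. The inequality is strict if $U$ is connected, contains $\partial$, and $|\psi|(\partial)<c$.

\emph{Residues.} Let $\Omega\subset\Gamma\setminus\{\partial\}$ be a closed subgraph, and call the directions leaving it its \emph{ends}. The sum of the annular residues $\Res_e\omega$ over the ends equals the sum of the residues of $\omega$ at its poles over $\Omega$. If $\omega$ has no other poles, this sum has absolute value at most $|\omega|(\partial)$.

\emph{Vanishing.} The special fiber of $\cZ$ is connected and has an affine component. Hence the dualizing sheaf of $\cZ$ has no $H^1$, and its sections on the special fiber lift. For each point $P$ over $\Gamma\setminus\{\partial\}$ there is therefore a form $\omega_P$ with $|\omega_P|\le1$ on $\Gamma$ whose only pole is a simple pole at $P$ with residue one. Also, each cycle of $\Gamma$ has a \emph{cycle form}: a holomorphic form bounded by one whose reduction has residue one along the cycle and zero on all other edges.

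Let $H$ be the space of holomorphic forms on $Z$, and let $V$ be the span of $e_1\kappa,\dots,e_n\kappa$. Lift a basis of the image of $\fa\otimes\Bbbk$ in $\Bbbk[y,z]/(h\bmod t)$ to $\fa\otimes\Bbbk$, multiply by $\kappa$, and let $V'$ be the closed span. Then $H=V\oplus V'$, and the sum is orthogonal for $|\cdot|(\partial)$. For $f=\sum c_ie_i\kappa\in V$ put $\|f\|_0=\max|c_i|$. On $\Gamma$ we have
\begin{equation}\label{EQN bounds}
|f|\le\|f\|_0\,|\eta|\quad (f\in V),\qquad |r|\le |r|(\partial)\,|\eta|\quad(r\in V').
\end{equation}
For $f\neq0$ the first inequality is strict at $\partial$.

\subsection{Duality}
A \emph{region of level $\tau$} is a nonempty $\sigma$-invariant closed subgraph $\Omega\subset\Gamma\setminus\{\partial\}$ with $|\eta|=\tau$ on its frontier. We write $m_e$ for the outward slope of $\log|\eta|$ at an end $e$, so that the reduction of $\eta$ has order $-m_e-1$ there. Put
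$$\|\omega\|_\tau=\max_\Gamma\frac{|\omega|}{\max(|\eta|,\tau)}.$$
By \eqref{EQN bounds}, $\|r\|_\tau=|r|(\partial)$ for $r\in V'$. If $\|\omega\|_\tau\le1$, the \emph{value} $\omega(e)\in\Bbbk\cup\{\infty\}$ is the value of the reduction of $\omega/\eta$ at the end $e$.

\begin{lemma}\label{Lemma:Duality}
Let $\Omega$ be a region of level $\tau$ on which every element of $V$ attains its norm $\|\cdot\|_\tau$. Fix finitely many simple principal parts of functions at points over $\Omega$, and let $\ell(\omega)$ be the sum of the residues of their products with $\omega$. Suppose that $|\ell(\omega)|\le\tau\|\omega\|_\tau$ on $H$, with strict inequality on $V\setminus\{0\}$.

Then there is a meromorphic function $\psi$ with these principal parts and with $|\psi|(\partial)\le\tau$, whose other poles $P_j$ are simple and lie over vertices of $\Omega$ or points of $\Omega$ where $|\eta|=\tau$. In a coordinate on the residue disc of $P_j$, the polar coefficient of $\psi$ has absolute value less than one, and $|\Res_{P_j}\psi\eta|<\tau$.
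\end{lemma}
\begin{proof}
Since $\log|\omega|$ is convex on edges, the norms are attained at points of the stated kind. Choose general points $P_1,\dots,P_n$ over such points so that evaluation of reductions at the $P_j$ is injective on the reduction of $V$. Let $T_j$ be a coordinate on the residue disc vanishing at $P_j$, and put $\ell_j(\omega)=\gamma_j^{-1}\Res_{P_j}(\omega/T_j)$, where $|\gamma_j|$ is the value of $\max(|\eta|,\tau)$ under $P_j$. Then $|\ell_j|\le\|\cdot\|_\tau$, and on $V$ we have $\ell=\sum c_j\ell_j$ with $|c_j|<\tau$. The functional $\ell'=\ell-\sum c_j\ell_j$ vanishes on $V$. By orthogonality, $|\ell'(\omega)|\le\tau|\omega|(\partial)$ on $H$.

Write $\ell'(G\kappa)=\sum_P c_PG(P)$. For $P=(y_P,z_P)$ consider the function on $Z$ given by
$$\psi_P=\frac{h(y_P,z)}{(z-z_P)(y-y_P)}=-\frac{h(y,z)-h(y_P,z)}{(y-y_P)(z-z_P)}.$$
Its only pole is a simple pole at $P$, and $\Res_P\psi_P\kappa=1$. Take $\psi=\sum c_P\psi_P$. Since $|y_P|<1=|y|(\partial)$, we can expand $\psi$ at $\partial$ in $z$ and $1/y$. Each coefficient has the form $\ell'(G\kappa)$ for a polynomial $G$ with integral coefficients. Hence $|\psi|(\partial)\le\tau$. The polar coefficient at $P_j$ is $-c_j/\gamma_j$, which gives the remaining bounds.
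\end{proof}

A form $s\in H$ is \emph{adapted} to $(\Omega,\tau)$ if there is a meromorphic function $\psi$ with poles only over $\Omega$ such that
\begin{equation}\label{EQN adapted}
|\psi|(\partial)\le\tau,\qquad |s-\psi\eta|<\tau\ \text{ on }\Gamma.
\end{equation}
A \emph{splitting} of $\Omega$ is a decomposition $H=S\oplus F\oplus V'$ with $F\subset V$ and the following two properties. Every $s\in S$ with $\|s\|_\tau\le1$ is adapted. Every $f\in F$ with $\|f\|_0=1$ has a nonzero value at some end.

\begin{lemma}\label{Lemma:Splitting}
A region $\Omega$ of level $\tau$ has a splitting if every $f\in V$ with $\|f\|_\tau=1$ satisfies the following conditions.
\begin{enumerate}
\item The norm of $f$ is attained on $\Omega$, and $|f|(\partial)<1$.
\item Some $f_0\in V$ with $\|f_0\|_0\le1$ has the same values as $f$ at the ends.
\item If these values are all zero, then $|\sum_e\Res_e(ff'/\eta)|<\tau$ for all $f'\in V$ with $\|f'\|_\tau\le1$.
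\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $f$ has value zero at all ends. Apply Lemma \ref{Lemma:Duality} to the principal parts of $f/\eta$ over $\Omega$. All residues of $\psi\eta$ have absolute value less than $\tau$. Subtracting multiples of the forms $\omega_{P_j}$ gives $s\in H$ satisfying \eqref{EQN adapted}.

Put $\chi=\psi-f/\eta$ on $\Omega$ and $\chi=\psi$ off $\Omega$, and let $M=\max(1,\sup|\chi|)$. The reductions of $\chi$ at scale $M$ are regular. They match across the ends because $f(e)=0$. So they are locally constant, and they vanish because they vanish near $\partial$. It follows that $M=1$ and $|\chi|<1$ everywhere. Thus $|s-f|<\max(|\eta|,\tau)$ on $\Omega$ and at $\partial$. The $V'$-component of $s-f$ therefore has norm less than one, and by (1) so does its $V$-component.

Now choose elements $f_0$ as in (2) whose tuples of values form a basis for all tuples that occur, and let $F$ be their span. Complete them to an orthonormal basis of $(V,\|\cdot\|_\tau)$ by forms $f$ with all values zero. Let $S$ be the span of the corresponding forms $s$. Since $\|s-f\|_\tau<1$, this is a splitting.
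\end{proof}

Call a region \emph{good} if it has a splitting and the following conditions hold:
\begin{itemize}
\item its complement is connected;
\item $\sigma$ permutes its components transitively, and $\eta$ has a zero over each component;
\item all $m_e\ge1$, and $m_e\geq 2$ if $e$ is the only end of its component.
\end{itemize}
The next lemma is the only place where we use $d\ge2$.

\begin{lemma}\label{Lemma:Start}
There is a good region.
\end{lemma}
\begin{proof}
Let $W\ge1$ be the largest degree of the $\init(k_i)$. On each conjugate tube, $\init(h)$ is a multiple of $u^d-q(w)$, where $q$ has degree $W$ and simple roots. So $Z$ meets the tube in an affinoid whose reduction is the smooth irreducible curve $u^d=q(w)$. Its Shilov point $\xi$ is a vertex of $\Gamma$: the initial forms of the $e_i$ have transcendence degree two, so the tube defines a divisor on the resolution.

On $C_\xi$ the polynomial $g$ reduces to some $q_1(w)$ of degree $W$, and $\eta$ reduces to a multiple of $q_1(w)\,dw/u^{d-1}$. In particular $\eta$ has a zero over $\xi$. Let $\tau=|\eta|(\xi)$, and let $\Omega$ be the part of $\Gamma$ lying in the conjugate tubes. We have $|\eta|<\tau$ inside the residue discs, so distinct points $\xi$ lie in distinct components of $\Omega$. The ends are the points at infinity of the curves $C_\xi$, and $m_e=(d+W)/\gcd(d,W)\ge2$.

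If $\|f\|_0=1$, then $f/\eta$ reduces on each $C_\xi$ to $q_f/q_1$, where $q_f\in\Bbbk[w]$ has degree at most $W$. By independence of the initial forms, $q_f\ne0$ for some $\xi$. This gives $\|f\|_\tau=1$ and conditions (1) and (2) of Lemma \ref{Lemma:Splitting}. The form $ff'/\eta$ reduces to a rational function of $w$ times $dw/u^{d-1}$. Multiplying $u$ by a primitive $d$-th root of unity multiplies this form by a scalar other than one, so its residues at infinity sum to zero. This is (3).

Finally, add to $\Omega$ all components of its complement that do not contain $\partial$. By symmetry every $\xi$ keeps an end. An element of $V$ has the same value at all ends at a given $\xi$, so the splitting survives.
\end{proof}

\subsection{Moving outward}
Let $\Omega$ be good of level $\tau$, with splitting $S,F$. Follow each end to the next vertex, and let $\tau^*$ be the least value of $|\eta|$ at these vertices. Fix $\tau'<1$ in the value group with $\tau<\tau'\le\tau^*$. Extend each end by the \emph{segment} that reaches level $\tau'$, and let $X^+$ be the set of outer endpoints. Let $U$ consist of $X^+$ and all points outside $\Omega$ and the segments. It is connected and contains $\partial$.

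Let $\Omega'$ be the union of $\Omega$, the segments, and the components of their complement that do not contain $\partial$. It is a region of level $\tau'$ with connected complement, and its frontier $X$ lies in $X^+$. In this subsection we write $\|\cdot\|$ for $\|\cdot\|_{\tau'}$. A \emph{test form} is an $\omega\in H$ with $\|\omega\|\le1$ and $|\omega|(\partial)<1$. We scale cycle forms so that they are bounded by $\tau'$, which makes them test forms.

We have $\|\cdot\|_\tau\le(\tau'/\tau)\|\cdot\|$. Hence every $s\in S$ with $\|s\|\le1$ satisfies \eqref{EQN adapted} with $\tau'$ in place of $\tau$, for some $\psi$ with poles only over $\Omega$. Then $|\psi|\le1$ on $X^+$, and so on $U$. In the algebra $\prod_{\xi\in X}\Bbbk(C_\xi)$, let $A$ be the space of reductions of $s/\eta$, or equivalently of $\psi$, for these $s$. Let $B$ be the space of reductions of $f/\eta$ for $f\in F$ with $\|f\|_0\le1$. By the maximum principle, elements of $A$ vanish at the ends of $\Omega'$. By \eqref{EQN bounds}, elements of $B$ are regular at all nodes.

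\begin{lemma}\label{Lemma:Orthogonal}
The sum $S\oplus F\oplus V'$ is orthogonal for $\|\cdot\|$, and every form attains its norm on $\Omega'\cup\{\partial\}$. The reductions on $X$ of $\omega/\eta$ for test forms $\omega$ make up $A+B$. Conditions (1) and (2) of Lemma \ref{Lemma:Splitting} hold for $\Omega'$.
\end{lemma}
\begin{proof}
Let $f\in F$ with $\|f\|_0=1$. Over the edge at an end $e$ of $\Omega$, the function $f/\eta$ is a Laurent series bounded by one. So its reduction is the constant $f(e)$ all along that edge. Hence $\|f\|=1$, and this norm is attained on $X^+$.

Let $\omega=s+f+r$ with $\max(\|s\|,\|f\|,\|r\|)=1$, and suppose that $|\omega|<\max(|\eta|,\tau')$ on $\Omega'\cup\{\partial\}$. Evaluating at $\partial$ gives $\|r\|<1$. On $X^+$ the reduction of $\psi$ then equals that of $-f/\eta$, so it is regular at the nodes where the segments arrive. Thus the reductions of $\psi$ are regular throughout $U$, and they vanish by the maximum principle. It follows that $\|f\|<1$ and that $s$ can attain norm one only on $\Omega'$. There $s=\omega-f-r$ is too small, which is a contradiction. This proves the first two claims.

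If $\omega\in V$, then $-r$ is the $V'$-component of $s$, so $\|r\|\le|s|(\partial)\le\tau'\|s\|$. Conditions (1) and (2) follow.
\end{proof}

\begin{lemma}\label{Lemma:Exact}
Each component of $\Omega'$ has an end $e$ at which the reduction of some test form has a pole of order at least two. At this end $m_e\ge1$. If it is the only end of the component, then $m_e\ge2$.
\end{lemma}
\begin{proof}
Let $R$ be the maximum of $|dy|$ and $|dz|$ on $\Omega'$, and suppose it is attained by $dy$. By \eqref{EQN eta}, $R>\tau'$. By Lemma \ref{Lemma:Orthogonal}, scaling $dy$ by $\tau'/R$ gives a test form. By symmetry, $|dy|$ attains $R$ on every component $\Omega_0$.

Choose a point $P$ over $\Omega_0$, and let $M\ge R$ be the maximum of $|y-y(P)|$ on $\Omega_0$. The reductions of $y-y(P)$ at scale $M$ have a zero and do not all vanish. So they have a pole, of order $j\ge1$ say, at some end $e$. In characteristic zero this gives $M=R$, and the reduction of $dy$ has a pole of order $j+1$ at $e$. Test forms have finite values at the ends, so $m_e\ge j$.

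Suppose that $e$ is the only end and $m_e=1$. Then $j=1$. By the slope formula, $y-y(P)$ has exactly one zero over $\Omega_0$ for every such $P$, so $dy$ has no zeros there. The forms $dy$ and $\eta$ have the same slope at $e$, hence the same number of zeros over $\Omega_0$. But $\eta$ has a zero there.
\end{proof}

\begin{lemma}\label{Lemma:Support}
The restriction of $A$ to $C_\xi$ is nonzero for every $\xi\in X$.
\end{lemma}
\begin{proof}
Suppose not. Let $e$ be an end of $\Omega$ whose segment arrives at $\xi$, at the node $p$. Then the reduction of $\omega/\eta$ is regular at $p$ whenever $\|\omega\|\le1$. The reduction of $\eta$ has order $m-1\ge0$ at $p$, where $m=m_e$. If the component of $\Omega$ has a second end, a cycle form through the two ends gives a contradiction. So $m\ge2$.

Let $\rho_0<|T|<1$ be the annulus over the segment, with $|T|=1$ at $\xi$. Write $\omega=\sum a_j(\omega)T^j\,dT/T$. On the segment $|\eta|=\tau'|T|^m$ and $|\omega|\le\tau'\|\omega\|$. So $|a_j(\omega)|\le\tau'\|\omega\|\min(1,\rho_0^{-j})$. By regularity at $p$ and discreteness of the valuation, there is $\theta\in[\rho_0,1)$ with
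\begin{equation}\label{EQN theta}
|a_j(\omega)|\le\theta\tau'\|\omega\|\quad\text{for } j<m.
\end{equation}
This bound persists when the ground field is extended.

Choose $P$ in the annulus with $|T(P)|=\rho$ and $\theta<\rho^2<1$. The principal part $1/(T-T(P))$ gives $\ell(\omega)=\sum a_j(\omega)T(P)^{j-1}$, and $|\ell(\omega)|<\tau'\|\omega\|$ for $\omega\neq0$. Let $\psi$ be given by Lemma \ref{Lemma:Duality} for $\Omega'$. By the maximum principle $|\psi|\le1/\rho$ on $\Gamma$. All residues of $\psi\eta$ have absolute value less than $\tau'$. So there is $s\in H$ with $|s-\psi\eta|<\tau'$ and $\|s\|\le1/\rho$.

The function $\psi-1/(T-T(P))$ is holomorphic on the annulus and bounded by $1/\rho$. On $\rho<|T|<1$ we therefore have $\psi=\sum\psi_iT^i$ with $|\psi_{-1}|=1$, with $|\psi_i|<1$ for $i\le-2$, and with $|\psi_i|\le1/\rho$ for $i\ge0$. In $a_{m-1}(\psi\eta)=\sum_j\psi_{m-1-j}\,a_j(\eta)$ the term $j=m$ dominates. Hence $|a_{m-1}(s)|=\tau'>\theta\tau'/\rho$, contrary to \eqref{EQN theta}.
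\end{proof}

For subspaces of an algebra we write $AB$ for the span of all products.

\begin{lemma}\label{Lemma:Products}
We have $AB\subset A+B$.
\end{lemma}
\begin{proof}
Let $s\in S$ and $f\in F$ have norm at most one, and let $\psi$ belong to $s$. We compute residues at the midpoints of the segments, and write $\equiv$ for equality up to an error of absolute value less than $\tau'$. For each end $e$ of $\Omega$,
$$\Res_e(\psi f)\equiv f(e)\Res_e(s).$$
Since $|\psi f|(\partial)<\tau'$, we get $\sum_ef(e)\Res_e(s)\equiv0$. Apply this to the $S$-component of a cycle form through two ends of one component of $\Omega$. Its other components are bounded by $|\eta|$, so they contribute nothing. We find that $f(e)$ depends only on the component containing $e$. For any $s$, the residues of $\omega=\psi f$ at the ends of each component therefore have sum $\equiv0$.

We have $|\omega|\le\tau'$ on the segments and $|\omega|\le|\eta|$ on $U$. Subdivide at the midpoints, and cover $\cZ$ by an inner and an outer formal open set that overlap over the midpoints. By the vanishing of $H^1$, on the overlap $\omega=\omega_{\rm in}-\omega_{\rm out}$, where both forms are holomorphic and bounded by $\tau'$ on their sides. Then $\omega_{\rm in}$ and $\omega+\omega_{\rm out}$ glue to an element of $H$.

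The residues of $\omega_{\rm out}$ at the ends of each component of $\Omega$ also have sum $\equiv0$. So its reduction over $U$, at scale $\tau'$, extends to a section of the dualizing sheaf of the whole special fiber. Subtracting a lift of this section, we obtain $\omega^\circ\in H$ with $|\omega^\circ-\omega|<\tau'$ on $U$ and $|\omega^\circ|\le\tau'$ elsewhere. This is a test form, and $\omega^\circ/\eta$ has the same reduction on $X$ as $\psi f/\eta$.
\end{proof}

We will use the following linear Kneser theorem of Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}. If $A_1,A_2$ are nonzero subspaces of the algebra $\Bbbk^M$ and $E=\{c: cA_1A_2\subset A_1A_2\}$, then
$$\dim A_1A_2\ge\dim A_1+\dim A_2-\dim E.$$
The algebra $E$ is spanned by idempotents.

\begin{proposition}\label{Proposition:Step}
The region $\Omega'$ is good.
\end{proposition}
\begin{proof}
Let $B^+=B+\Bbbk$ and $\Pi=AB^+$, so that $A\subset\Pi\subset A+B$. Evaluate all functions at sufficiently many general points of each $C_\xi$, and let $E$ be the stabilizer of $\Pi$ in the resulting algebra $\Bbbk^M$.

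Every idempotent $c\in E$ is constant on each $C_\xi$. Indeed, by Lemma \ref{Lemma:Support} some $\pi\in\Pi$ is nonzero at all the chosen points. The elements $c\pi$ and $(1-c)\pi$ of $\Pi$ have product zero at these points, so one of them vanishes identically on $C_\xi$.

Kneser's theorem for $A$ and $EB^+$ now gives
$$\dim(\Pi+EB^+)=\dim(A+EB^+)\le\dim A+\dim EB^+\le\dim\Pi+\dim E.$$
Elements of $\Pi$ vanish at the ends of $\Omega'$, and every $\xi\in X$ has an end. So $\Pi\cap E=0$, and consequently
\begin{equation}\label{EQN blocks}
A+B^+\subset\Pi\oplus E.
\end{equation}

Let $\bar\eta$ be the reduction of $\eta$, and let $L(\chi)$ be the sum of the residues of $\chi\bar\eta$ at the ends of $\Omega'$. Then $L$ vanishes on $A^j(A+B)$ for all $j\ge0$. For $j=0$ this holds because test forms are holomorphic. For $j\ge1$ it holds because $\psi_1\cdots\psi_j\omega$, with $\omega$ a test form, has poles only over $\Omega$ and absolute value less than $\tau'$ at $\partial$.

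By \eqref{EQN blocks}, $\Pi\subset AE+A\Pi$. Hence $\Pi\subset\sum_{j=1}^JA^jE+A^J\Pi$ for every $J$. We have $A^jE(\Pi+E)\subset A^j\Pi+A^{j-1}\Pi$, and elements of $A^J$ vanish to order at least $J$ at the ends. Taking $J$ large, we see that $L$ vanishes on $\Pi(A+B)$. If a test form $\omega$ has all values zero, then $\omega/\eta$ reduces to an element of $\Pi$ by \eqref{EQN blocks}. This proves condition (3) of Lemma \ref{Lemma:Splitting}, so $\Omega'$ has a splitting.

It remains to check the slopes. By Lemma \ref{Lemma:Exact} it is enough to consider two distinct ends $e,e'$ of one component with $m_{e'}\ge1$, and to show that $m_e\geq1$. Take a cycle form $\omega$ through these two ends only. Its value at $e$ is finite, so $m_e\ge0$. Thus all ends have nonnegative slope.

Suppose that $m_e=0$. Then $e$ is the only end where $\omega$ has a nonzero value. Write the reduction of $\omega/\eta$ as $\pi+c$ with $\pi\in\Pi$ and $c\in E$. Then $c$ is a nonzero constant on one curve $C_\xi$, whose only end is $e$, and it is zero on the other curves. Since $\bar\eta$ has a simple pole at $e$, we get $L(c)\ne0$. This contradicts $L(\pi+c)=L(\pi)=0$.
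\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Linear}]
Start with the region of Lemma \ref{Lemma:Start}. As long as $\tau^*<1$, apply Proposition \ref{Proposition:Step} with $\tau'=\tau^*$. Each step absorbs a vertex, so we reach a good region with $\tau^*=1$. By \eqref{EQN eta}, all its ends run directly to $\partial$.

For $f\in F$ with $\|f\|_0=1$ we would have $|f/\eta|=1$ along one of these edges, and hence at $\partial$. So $F=0$. Now take any admissible $\tau'$. If $s\in S$ and $\|s\|\le1$, then $|s|\le\tau'$ on $X$ and at $\partial$, and by convexity also between them. So the reductions of test forms have at most simple poles at the ends of $\Omega'$. This contradicts Lemma \ref{Lemma:Exact}.
\end{proof}

\section{Arcs with the Same Initial Terms}

Fix a complex arc $\alpha=(t^N,y_\alpha,z_\alpha)$. For an integer $\mu\ge0$ put $\nu_\mu(g)=\min(\ord g(\alpha),\mu)$. Let $U_\mu$ be the set of arcs with first coordinate $t^N$ that agree with $\alpha$ up to order $\mu$. Write $D=\partial/\partial z$, and put
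$$b_\mu=\max_{g\in\mathcal O}\big(\nu_\mu(g)-\nu_\mu(Dg)\big).$$
For $\mu\ge1$ we have $1\le b_\mu\le b_{\mu-1}+1$. The first lemma is a valuation version of Thom's lemma.

\begin{lemma}\label{Lemma:Vertical}
Let $\beta\in U_\mu$ and $s\in t\CC[[t]]$. Then $\beta+(0,0,s)\in U_\mu$ if and only if $\ord s>b_\mu$.
\end{lemma}
\begin{proof}
We have $\ord D^jg(\beta)\ge\nu_\mu(D^jg)\ge\nu_\mu(g)-jb_\mu$. So the condition is sufficient by Taylor's formula.

Suppose that $\ord s\le b_\mu$. Choose $g$ of least degree in $z$ with $\nu_\mu(Dg)+\ord s\le\nu_\mu(g)$. Then $\nu_\mu(Dg)<\mu$, so $\ord Dg(\beta)=\nu_\mu(Dg)$. By minimality, $\nu_\mu(D^{j+1}g)+\ord s>\nu_\mu(D^jg)$ for all $j\ge1$. So the linear term dominates in $g(\beta+(0,0,s))-g(\beta)$, and this difference has order at most $\nu_\mu(g)$.
\end{proof}

\begin{proposition}\label{Proposition:Disc}
Let $\beta=(t^N,y_\beta,z_\beta)\in U_\lambda$. There is $\varphi\in z_\alpha+tu\,\CC[t,u]$ such that
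$$\Delta(u)=\big(t^N,\ y_\alpha+(y_\beta-y_\alpha)u,\ \varphi(u)\big)$$
lies in $U_\lambda$ for every $u\in\CC$.
\end{proposition}
\begin{proof}
We may assume that $y_\beta\ne y_\alpha$. The choice $\varphi=z_\alpha$ gives $\Delta\subset U_0$. Suppose that $\Delta\subset U_{\mu-1}$, where $1\le\mu\le\lambda$. Consider the tube
$$y=y_\alpha+(y_\beta-y_\alpha)u,\qquad z=\varphi(u)+t^{b_\mu}w.$$
For $g\in\mathcal O$, the coefficient of $w^j$ is $t^{jb_\mu}D^jg(\Delta)/j!$, which has order at least $\nu_\mu(g)$. If equality holds and $j\ge1$, then $D^jg$ has order less than $\mu$ on $\alpha$, so its initial coefficient on $\Delta$ is constant. Therefore
$$t^{-\nu_\mu(g)}g\equiv p_g(u)+q_g(w)\bmod t,\qquad p_g(0)=0,$$
and $p_g=0$ when $\nu_\mu(g)<\mu$. Lemma \ref{Lemma:Vertical} for $\Delta(1)$ and $\beta$ shows that $\beta$ lies in the tube. Let $(1,w_1)$ be its reduction. Since $\beta\in U_\mu$,
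\begin{equation}\label{EQN beta}
p_g(1)+q_g(w_1)=q_g(0)\quad\text{for all } g.
\end{equation}

We next find $g_0$ with $p_{g_0}=0$ and $\deg q_{g_0}=1$. There are two cases. In the first, some $g$ with $\nu_\mu(g)<\mu$ has nonconstant $q_g$, and we take a suitable derivative $D^jg$. In the second there is no such $g$. Differentiation then shows that all $q_g$ have degree at most one. Let $g_0$ attain the maximum defining $b_\mu$, so that $q_{g_0}$ has a nonzero linear coefficient $c$. Replacing $\varphi$ by $\varphi-t^{b_\mu}p_{g_0}/c$ makes $p_{g_0}=0$ and preserves the form of all the reductions.

In both cases \eqref{EQN beta} gives $w_1=0$, and then $p_g(1)=0$ for all $g$. Suppose that some $p_g$ is nonzero. The ideal $\{g:v(g)>\mu\}$ has finite codimension, so there is a largest degree $d$ among the $p_g$, and $d\ge2$. For a small rational $\epsilon>0$, replace $u$ by $t^{-\epsilon}u$. In the second case also replace $w$ by $t^{-2d\epsilon}w$. After passing to a root of $t$, this is again a tube.

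For small $\epsilon$, the generators of $\{g:v(g)>\mu\}$ keep value greater than $\mu$. Every other polynomial has as its new initial form the part of largest weight in its old one. So the new initial forms of value less than $\mu-d\epsilon$ lie in $\CC[w]$, and they include that of $g_0$. Those of value $\mu-d\epsilon$ are multiples of $u^d$. This value occurs; in the second case we first subtract a multiple of $g_0$ to remove the term in $w$. This contradicts Theorem \ref{Theorem:Linear}.

Hence all $p_g$ vanish, which means that $\Delta\subset U_\mu$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Main}]
If all coordinates have order greater than $\lambda$ on $\alpha$, then no $g_i$ vanishes at the origin and the claim is clear. Otherwise suppose that $x$ has order $N\le\lambda$. It has the same initial term on both arcs. After possibly changing the sign of $x$, we can reparametrize the arcs by series with the same positive linear term so that $x=t^N$ on both. Then $\beta\in U_\lambda$.

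Let $\Delta$ be given by Proposition \ref{Proposition:Disc}. The set $U_\lambda$ is stable under complex conjugation. For real $u$, the arc $\Delta(u)$ and its conjugate differ only in the last coordinate, so $\operatorname{Re}\Delta(u)\in U_\lambda$ by Lemma \ref{Lemma:Vertical}. By the same lemma, the straight segment from $\operatorname{Re}\Delta(1)$ to $\beta$ lies in $U_\lambda$.

We now have two consecutive families of convergent real arcs leading from $\alpha$ to $\beta$, each polynomial in a parameter from $[0,1]$. Along them every $g_i$ has a constant initial term. For small $t>0$ they give a path from $\alpha(t)$ to $\beta(t)$ on which no $g_i$ vanishes.
\end{proof}

\section{Applications}

\subsection{The Pierce--Birkhoff conjecture}
We pass from orderings to arcs by transfer and curve selection; see \cite{BCR}.

\begin{proof}[Proof of Theorem \ref{Theorem:PB}]
By \cite{LMSS} it suffices to prove the connectedness conjecture. Let $I=\langle\alpha,\beta\rangle$. There is nothing to prove if $I$ is the unit ideal, and the case of height at most two is \cite[Section 3]{LSS}. Otherwise, by \cite{Madden}, the radical of $I$ is the maximal ideal of a real point, which we take to be the origin. Both orderings specialize to this point, and they induce the same total order on $\RR[x,y,z]/I$.

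This quotient is a finite-dimensional ordered real vector space. So it has a basis of positive elements $e_0=1,e_1,\dots,e_r$, each infinitesimal with respect to the previous one. Let $p_j$ be generators of $I$. For every real $\epsilon>0$, the inequalities
\begin{equation}\label{EQN frame}
0<e_{i+1}<\epsilon e_i,\qquad |p_j|<\epsilon e_r,\qquad x^2+y^2+z^2<\epsilon
\end{equation}
hold at both $\alpha$ and $\beta$.

By hypothesis, the natural valuations of $\alpha$ and $\beta$ give the $e_i$ values that span isomorphic ordered $\mathbb Q$-vector spaces. Amalgamate the divisible hulls of the two value groups over this space, obtaining a group $G$. Choose a subset of the $e_i$ whose values form a basis of the common space. Embed both ordered residue fields over $\RR$ in the Hahn field $\RR((t^G))$, sending the chosen $e_i$ to the corresponding powers of $t$. A power of any other $e_i$, divided by a Laurent monomial in the chosen ones, has a positive real standard part. This number is the same at $\alpha$ and $\beta$. So each $e_i$ has the same initial term under both embeddings.

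Let $g_1,\dots,g_s\notin I$, and let $C_\alpha,C_\beta$ be the connected components of $\{g_1\cdots g_s\ne0\}\subset\RR^3$ that correspond to $\alpha,\beta$. By transfer, for every $\epsilon>0$ there are points $a\in C_\alpha$ and $b\in C_\beta$ that satisfy \eqref{EQN frame} and $|e_i(a)-e_i(b)|<\epsilon e_i(a)$ for all $i$. Curve selection applied to the triples $(a,b,\epsilon)$ gives convergent arcs $a(t)$ in $C_\alpha$ and $b(t)$ in $C_\beta$, with $\epsilon(t)\to0$.

On these arcs the $e_i$ have equal initial terms and strictly increasing orders. All elements of $I$ have order greater than $\lambda=\ord e_r(a)$. So the arcs agree up to order $\lambda$, and each $g_i$ has order at most $\lambda$. Theorem \ref{Theorem:Main} gives $C_\alpha=C_\beta$.
\end{proof}

Consequently, a counterexample to the Pierce--Birkhoff conjecture in three variables would have to come from two orderings that are separated by a binomial in polynomials outside their separating ideal. We do not know whether such a counterexample exists.

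\subsection{Globally nonnegative polynomials}

\begin{proof}[Proof of Theorem \ref{Theorem:Sign}]
We may assume that $f(0)=0$. Then some coordinate, say $x$, has order $N\le\lambda$ on $\gamma$, and its initial coefficient is real. After possibly changing the sign of $x$, reparametrize by a series with positive linear term so that $x=t^N$. This multiplies all initial coefficients by positive numbers.

By hypothesis, the real polynomials modulo those of order greater than $\lambda$ have a basis with distinct orders and real initial coefficients. It follows that the conjugate arc $\bar\gamma$ agrees with $\gamma$ up to order $\lambda$. So the set $U_\lambda$ defined by $\gamma$ is stable under conjugation.

Apply Proposition \ref{Proposition:Disc} to $\gamma$ and $\bar\gamma$. The first two coordinates of $\Delta(1/2)$ are real, so $\operatorname{Re}\Delta(1/2)\in U_\lambda$ by Lemma \ref{Lemma:Vertical}. Truncating this arc modulo $t^{\lambda+1}$ gives a real polynomial arc on which $f$ has the same initial term as on $\gamma$. Since $f$ is nonnegative, the coefficient is positive.
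\end{proof}

\end{document}
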